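# The tropical Lagrangian cobordism group of a bielliptic surface: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñiz-Brea computed the part of the Lagrangian cobordism group of a symplectic bielliptic surface generated by fibres and sections, and identified it with the Grothendieck group of the Fukaya category. We derive both theorems from one normal form, obtained from one explicit pair of pants. The first theorem is stated there for local systems in any abelian group $G$. We prove it for 2-divisible $G$ and show that this hypothesis cannot be dropped.

## 1. Setting and results

Let $X_\ell=\mathbb R/\ell\mathbb Z\times\mathbb R/\mathbb Z$, with area form $dx\wedge dy$. Fix $\ell_1,\ell_2>0$ and put $T=X_{\ell_1}$, $\tilde T=X_{2\ell_1}$, $S=X_{\ell_2}$. Set
$$\mathcal K=(\tilde T\times S)/\sigma,\qquad \sigma(x_1,y_1,x_2,y_2)=(x_1+\ell_1,y_1,-x_2,-y_2).$$
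These are the type I bielliptic surfaces, the ones covered by the theorems of [MB]. Forgetting $y_1,y_2$ gives a Lagrangian torus fibration $\pi:\mathcal K\to K$ over a Klein bottle. Let $\xi$ be the pullback of the orientation system of $K$. It is also pulled back from the circle $\mathbb R/\ell_1\mathbb Z$.

Let $G$ be an abelian group, written additively, with 2-torsion subgroup $G_{(2)}$. A *brane* is a Lagrangian $L$ with a grading, a Pin structure $P$ and a local system $\eta\in H^1(L;G)$. Gradings refer to the square of the standard complex volume form, and they orient $L$ relative to $\xi$. As in [MB], the group $\mathrm{Cob}$ is generated by closed weakly exact branes, with two kinds of relations.

- **(R1)** The sums of the left and right ends of an *admissible* brane cobordism $V\subset\mathcal K\times\mathbb C$ are equal. Admissible means that the ends are weakly exact, and that the preimage of $V$ in $\tilde T\times S\times\mathbb C$ bounds no non-constant holomorphic disc for some compatible almost complex structure. We write $s+it$ for the coordinate on $\mathbb C$, and restrict brane data to each end using $TV=\mathbb R\partial_s\oplus TL$.
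- **(R2)** $(P,\eta)\sim(P\otimes\beta,\eta+\beta\epsilon)$ for $\beta\in H^1(L;\mathbb Z/2)$.

The element $\epsilon\in G_{(2)}$ is left implicit in [MB], and we allow any choice. It is $-1$ when $G$ is the unitary group $U_\Lambda$ of the Novikov field $\Lambda$. As in [MB], $\Lambda$ is algebraically closed of characteristic zero.

Let $\mathrm{Cob}^{trop}\subset\mathrm{Cob}$ be generated by the branes on fibres and Lagrangian sections of $\pi$. By (R2), prescribing their Pin structures gives the same subgroup. Put
$$M=H_2(\mathcal K;\xi)\oplus G_{(2)}\oplus(S^1\oplus G)^2 .$$

**Theorem A.** *For every $G$ there is a homomorphism $\Phi:\mathrm{Cob}\to M$ that gives an exact sequence*
$$0\to N\to \mathrm{Cob}^{trop}\xrightarrow{\ \Phi\ }M\to0,\qquad 2N=0 .$$

1. *If $G=2G$, then $N=0$, so $\mathrm{Cob}^{trop}\cong M$.*
2. *If $G\ne2G$, then $N\neq0$. If $G$ is also finitely generated, then $\mathrm{Cob}^{trop}$ is not isomorphic to $M$.*

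**Theorem B.** *For $G=U_\Lambda$, the natural homomorphism $\Theta:\mathrm{Cob}\to K_0(D^b\mathcal Fuk(\mathcal K))$, which sends a brane to its class, restricts to an isomorphism on $\mathrm{Cob}^{trop}$.*

**Previous results.** Haug [H] proved the analogous theorems for $T^2$. Sheridan and Smith [SS] constructed a flux invariant for fibres over tropical tori. Theorems A(1) and B are due to Muñiz-Brea [MB], whose proof is the only one I know.

**The correction.** [MB] asserts $\mathrm{Cob}^{trop}\cong M$ for all $G$. By A(2), this fails for $G=\mathbb Z$ and $G=\mathbb Z/4$. For these groups, $\langle\eta\cup dy_1,[L]\rangle \bmod 2$ is a cobordism invariant. It detects the monodromy of a fibre around its $y_2$-circle, which $M$ does not record. The gap is in [MB, §4.6], where the last step in the injectivity of the Albanese map needs a fourth root of that monodromy. The case $G=U_\Lambda$ is unaffected.

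**What is new.** Besides A(2), the new content is the proof. Sections act on $\mathrm{Cob}$ by fibrewise translation, and a stabiliser argument gives a normal form for classes. Stokes' theorem and holonomy separate normal forms. On the mirror, rank, determinant and one push-forward separate them. This removes the following parts of [MB]:

- piecewise linear approximation and tropical surgery;
- brane structures on Lagrangian correspondences, and explicit Pin structures on surgeries;
- the Leray spectral sequences and the second torus fibration;
- the computation of the Chow groups of the mirror, and the integral Chern character.

**Inputs.** No lemma of [MB] is used in the proofs. The statement of Theorem B presupposes the Biran–Cornea map $\Theta$ ([BC], [BCS], and [MB, Appendix C] for this class of cobordisms). I do not reconstruct it, and I use only that it sends a brane to its class. Like [MB], the proof of Theorem B uses Abouzaid's mirror theorem. Theorem A uses neither.

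## 2. The cobordisms

A *decoration* is a pair $(P,\eta)$ modulo (R2). If $L$ admits a Pin structure, its decorations form a torsor over $H^1(L;G)$. We call this action *twisting*.

Suppose $\pi_2(\mathcal K,L)=0$, as holds for sections and for flat Lagrangians. Then Hamiltonian suspensions of $L$ are admissible. So is the product of $L$ with a U-shaped curve, which shifts the grading by one. Hence we may *regrade*: a brane on a connected $L$ equals, up to sign, a brane on $L$ with any prescribed grading.

A *line* in $X_\ell$ is a closed geodesic. Write $h=\{y=0\}$ and $\delta_c=\{y=x/\ell+c\}$. The letter $v$ denotes any vertical line $\{x=\text{const}\}$. *Symmetric* means invariant under $(x,y)\mapsto(-x,-y)$.

The next lemma is an explicit form of the surgery cobordism of [BC]. It uses hyperkähler rotation, as in the Lagrangian pairs of pants of [Ma], [Mi].

**Lemma 1.** *There is a Lagrangian pair of pants $W_c\subset X_\ell\times\mathbb C$, of Maslov class zero, whose ends are $h$, $\delta_c$ and a vertical line. It is symmetric if $2c\in\mathbb Z$.*

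*Proof.* Identify $X_\ell\times\mathbb C$ with $(\mathbb C^*)^2$ by $z=e^{2\pi(s+ix)/\ell}$ and $w=e^{2\pi(-t+iy)}$. The real part of $d\log z\wedge d\log w$ is a non-zero multiple of $dx\wedge dy+ds\wedge dt$. So the complex curve
$$w=1+e^{2\pi ic}z$$
is Lagrangian. At its punctures $z=0$, $z=\infty$ and $w=0$, it converges exponentially to the products of $h$, $\delta_c$ and $\{x=\ell(\frac12-c)\}$ with three rays of distinct directions.

Far along each ray, the curve is therefore the graph of an exponentially decaying closed 1-form on the limiting cylinder. The period of this form is zero, so it equals $df$ for a unique decaying $f$. Cut off $f$ by a function of the distance along the ray, and then bend the rays to be horizontal.

The Maslov class vanishes because the ends generate $H_1$ and have constant tangent planes. The symmetry is complex conjugation of $(z,w)$, which every step respects when $2c\in\mathbb Z$. ∎

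The surface $\mathcal K$ is a flat $S$-bundle over $T$ with holonomy $\pm1$. For $a\subset T$ and symmetric $b\subset S$, let $a\boxtimes b$ be the sub-bundle over $a$ with fibre $b$. We use the same notation when $a$ or $b$ is a cobordism.

**Lemma 2.** *The following cobordisms are embedded and admissible, and carry brane structures:*

- *$W_c\boxtimes b$, for a symmetric line $b$;*
- *$a\boxtimes W_c$, for a line $a$ and $2c\in\mathbb Z$;*
- *the images of $v\times W$ and $W\times v\subset\tilde T\times S\times\mathbb C$, where $W$ is a translate of $W_0$, and $v\ne-v$ in the second case.*

*Proof.* The first two are sub-bundles, and the last two products are disjoint from their images under $\sigma$. So each such $V$ is embedded. Its ends are flat, hence weakly exact.

The preimage of $V$ consists of one or two products of a line with a Maslov-zero surface. For generic $J$, standard at infinity, these surfaces bound no non-constant disc. Indeed, such a disc would yield a somewhere injective one [L], and those form a manifold of dimension $-1$. A line bounds no non-constant disc either. So a product almost complex structure shows that $V$ is admissible.

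The Maslov class of $V$ vanishes on a double cover, hence vanishes. Thus $V$ can be graded, and $w_1(V)=w_1(\xi)$. Since $V$ is a 3-manifold and $\xi$ comes from a circle, $w_2(V)=w_1(V)^2=0$. So $V$ has a Pin structure. ∎

## 3. The normal form

### Fibres

Let $A=\mathbb R\times G$ and $\tau=(\ell_1,0)\in A$. For $u_j=(x_j,g_j)\in A$, let $F(u_1,u_2)$ be the fibre over $(x_1,x_2)$ with monodromy $g_j$ around the $y_j$-circle. Give it grading $0$ and the Pin structure of a constant framing. These classes generate the subgroup $\mathcal F$ spanned by all fibre branes, and
$$F(u_1+\tau,-u_2)=F(u_1,u_2).\tag{1}$$
Put $F_0=F(0,0)$ and $\phi(u)=F(u,0)-F_0$. Let $N$ be generated by the differences $F(u_1,u_2)-F(u_1,0)$.

**Lemma 3.** *The map $\phi$ is a homomorphism on $A/\mathbb Z\tau$, and $2N=0$. If $G=2G$, then $N=0$.*

*Proof.* We first show that $F$ is affine in each variable. Let $V$ be a cobordism of the third kind in Lemma 2, and let $(x,y)$ be the coordinates on the torus $X_\ell$ carrying $W$. By translating $V$, twisting it and shifting its grading, we make its vertical end a prescribed $F(u)$. Here $u$ is the variable belonging to $X_\ell$, and the other variable is fixed.

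For $a=(\rho,g)\in A$, define two operations on such cobordisms:

- $R_a$ translates by $(\rho,0)$ and twists by $g\,dy$;
- $R'_a$ translates by $(\rho,\rho/\ell)$ and twists by $g(dy-dx/\ell)$.

All these operations commute. The first fixes the horizontal end and the second fixes the diagonal end. Both send $F(u)$ to $F(u+a)$. So the alternating sum of the relations given by $V$, $R_aV$, $R'_{a'}V$ and $R_aR'_{a'}V$ is
$$F(u)-F(u+a)-F(u+a')+F(u+a+a')=0 .$$
Thus $F$ is affine in $u_2$, and it is affine in $u_1$ when $2x_2\notin\ell_2\mathbb Z$. The identity $F(u_1,u_2)=2F(u_1,u_2+a)-F(u_1,u_2+2a)$, for generic $a$, removes this restriction.

The rest follows the argument of Bloch, Kas and Lieberman [BKL], a version of which also appears in [MB]. Write
$$F(u_1,u_2)=F_0+\phi(u_1)+\psi(u_2)+B(u_1,u_2),$$
with $\phi,\psi$ additive and $B$ biadditive. Then (1) gives
$$\phi(\tau)=0,\qquad 2\psi(u_2)+B(\tau,u_2)=0,\qquad 2B=0 .$$
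Since $B(\tau,u_2)=2B(\tau/2,u_2)=0$, we also get $2\psi=0$. So $2N=0$. If $G=2G$, then $A=2A$, and $\psi$ and $B$ vanish. ∎

### Sections

Every Lagrangian section is the sum of an exact form on $K$ and a unique *affine section*
$$y_1=mx_1/\ell_1+\theta,\qquad y_2=nx_2/\ell_2+e/2,\tag{2}$$
where $m,n\in\mathbb Z$, $e\in\mathbb Z/2$ and $\theta\in\mathbb R/\mathbb Z$.

To see this, lift the section to a closed 1-form on $\mathbb R^2$. Deck transformations change this form by constants. So it is uniquely an affine form plus a periodic form of mean zero. The differential of the periodic part is constant and has mean zero, so it vanishes. Hence the periodic part is $df$ for a unique periodic $f$ of mean zero. By uniqueness $f$ descends to $K$, and equivariance forces the affine part to have the form (2).

A local system on $K$ is given by its values $g\in G$ on $\{x_2=0\}$ and $k\in G_{(2)}$ on $\{x_1=0\}$. So affine sections with local systems form a group
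$$\mathcal P=\{\gamma=(m,n,e,\theta,g,k)\}=\mathbb Z^2\oplus\mathbb Z/2\oplus\mathbb R/\mathbb Z\oplus G\oplus G_{(2)} .$$

This group acts on $\mathrm{Cob}$: add the section fibrewise, and twist by the pullback of the local system. Fibrewise addition is a symplectomorphism that lifts to $\tilde T\times S$, so it preserves admissibility. Its differential is a constant shear. We transport gradings, and with them $\xi$-orientations, along the linear path from the identity to this shear. The action fixes every fibre brane.

Fix a brane $O$ on the zero section and put $O_\gamma=\gamma\cdot O$. By Hamiltonian isotopy and regrading, every section brane equals some $\pm O_\gamma$.

Let $\mathcal D\subset\mathrm{Cob}$ be generated by $\mathcal F$ and all branes on Lagrangians $h\boxtimes v$ and $v\boxtimes h$. Below we fix signs by integrating closed $\xi$-twisted 2-forms. Such integrals are cobordism invariants by Stokes' theorem.

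**Lemma 4.** *If $z\in\mathcal D$ and $\gamma\in\mathcal P$, then $\gamma\cdot z-z\in\mathcal F$.*

*Proof.* Let $L$ be a brane on $h\boxtimes v$. The $\gamma$ that fix $L$ modulo $\mathcal F$ form a subgroup, so we may assume $m=1$. Then $\gamma\cdot L$ lies on $\delta_\theta\boxtimes v$. Grade $V=W_\theta\boxtimes v$, and regrade $L$ and $\gamma\cdot L$ to match. We claim that their decorations extend over $V$.

The cobordism $V$, its ends and the regrading cobordisms are all bundles with fibre $v$ over connected bases. A decoration of such a bundle restricts to a decoration of the circle $v$, which we call its *type*. The type does not depend on the base point. (If the bundle reverses $v$, then $2[v]=0$, so reversal does not change the type.) Two decorations have the same type exactly when they differ by a class pulled back from the base.

The element $\gamma$ only rotates these circles, and its local system is trivial on them. So our two decorations have the same type. The first extends over $V$, because $V$ retracts onto $h\boxtimes v$. On $\delta_\theta\boxtimes v$, the extension differs from the second by a class pulled back from $\delta_\theta$. Twisting $V$ by a suitable $G$-multiple of $dy_1$ removes this difference and leaves the first end unchanged. This proves the claim.

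The third end of $V$ is a fibre, so $\gamma\cdot L\equiv\pm L$ modulo $\mathcal F$. The form $dx_1\wedge dy_2$ vanishes on fibres and has the same non-zero integral over $L$ and $\gamma\cdot L$. Hence the sign is $+$.

For $v\boxtimes h$, repeat the argument with $n=1$, the product cobordism $v\boxtimes W_{e/2}$, the class $dy_2$ on it, and the form $dx_2\wedge dy_1$. ∎

**Lemma 5.** *$O_\gamma-O\in\mathcal D$ for every $\gamma\in\mathcal P$.*

*Proof.* By Lemma 4, $\mathcal P$ acts on $\mathrm{Cob}/\mathcal D$. Let $\mathcal P'$ be the stabiliser of $O$.

Put any brane structure on $W_c\boxtimes h$ or $h\boxtimes W_c$. It gives a relation $O_{\gamma_1}\equiv\pm O_{\gamma_0}$ modulo $\mathcal D$. Here $O_{\gamma_0}$ lies on the zero section, and $O_{\gamma_1}$ lies on $\delta_c\boxtimes h$ or $h\boxtimes\delta_c$. Integrating $dx_1\wedge dx_2$ shows that the sign is $+$, so $\gamma_1-\gamma_0\in\mathcal P'$. These sections generate the group of affine sections. Hence every affine section underlies some element of $\mathcal P'$.

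Choose $\gamma\in\mathcal P'$ with $m=n=1$ and $e=\theta=0$. For $(g,k)\in G\oplus G_{(2)}$, there is a class in $H^1(\mathcal K;G)$ that vanishes on the zero section and has values $g$ and $k$ on the $y_1$- and $y_2$-circles. Twisting by it is an automorphism of $\mathrm{Cob}$. It fixes $O$, preserves $\mathcal D$, and sends $O_\gamma$ to $O_{\gamma+(g,k)}$. So $\mathcal P'$ also contains every local system, and $\mathcal P'=\mathcal P$. ∎

**Proposition 6 (normal form).** *The map $\gamma\mapsto O_\gamma-O$ is additive modulo $\mathcal F$. Modulo $N$, every element of $\mathrm{Cob}^{trop}$ has the form*
$$z=rO+(O_\gamma-O)+pF_0+\phi(u),\qquad r,p\in\mathbb Z,\quad\gamma\in\mathcal P,\quad u\in A/\mathbb Z\tau.\tag{3}$$

*Proof.* Lemmas 4 and 5 give $O_{\gamma+\gamma'}-O_{\gamma'}=\gamma'\cdot(O_\gamma-O)\equiv O_\gamma-O$ modulo $\mathcal F$. Now apply Lemma 3. ∎

## 4. Proof of Theorem A

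A relation between fibres and sections may pass through other branes. We therefore define our invariants on all of $\mathrm{Cob}$.

**Homology.** The fundamental class gives $\mathrm{cyc}:\mathrm{Cob}\to H_2(\mathcal K;\xi)$.

**Flux** (compare [SS]). Let $\vartheta$ be one of the integral $\xi$-twisted forms $dx_2/\ell_2$ and $dy_2$. If $\mathrm{cyc}(z)=0$, choose a twisted 3-chain $C$ with boundary $z$, and form
$$\frac1{\ell_1}\int_C\omega\wedge\vartheta\ \in\ \mathbb R/\mathbb Z .$$
This does not depend on $C$, because $\omega\wedge\vartheta/\ell_1=(dx_1/\ell_1)\wedge dy_1\wedge\vartheta$ has integer periods. It vanishes on the relation given by a cobordism $V$. Indeed, truncate $V$ and note that $t$ is constant on each end, so
$$\int_V\omega\wedge\vartheta=-\int_Vds\wedge dt\wedge\vartheta=-\int_{\partial V}s\,dt\wedge\vartheta=0 .$$
The two choices of $\vartheta$ give a homomorphism $I:\ker(\mathrm{cyc})\to(S^1)^2$. Since $(S^1)^2$ is divisible, $I$ extends to $\mathrm{Cob}$. Fix an extension.

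**Holonomy.** Following [MB], we evaluate $\eta$ on slices of $L$. We add a term that makes the result respect (R2).

Fix a trivialisation of $\xi_{\mathbb R}\oplus\xi_{\mathbb R}$, which exists because $\xi$ comes from a circle. A $\mathrm{Pin}^+$ or $\mathrm{Pin}^-$ structure on a bundle $E$ is a spin structure on $E\oplus3\det E$ or $E\oplus\det E$, respectively [KT, Lemma 1.7]. With either convention, the Pin structure of a brane is thus a spin structure on $TL\oplus\xi_{\mathbb R}$. The same holds for cobordisms.

Consider the hypersurfaces
$$\Sigma_0=\{x_2=0\},\quad \Sigma_1=\{x_2=\ell_2/2\},\quad \Sigma_2=\{y_2=0\},\quad \Sigma_3=\{y_1=0\}.$$
Perturb the map $L\to\mathcal K$ to be transverse to $\Sigma_j$, and let $c_j\subset L$ be the preimage. For $j\le2$ the normal bundle of $\Sigma_j$ is $\xi_{\mathbb R}$, so $c_j$ is oriented and spin. For $j=3$ the normal bundle is trivial, so $c_3$ is $\mathrm{Pin}^-$. Let $\mathrm{sp}(c_j)$ be its class in $\Omega_1^{\mathrm{Spin}}=\Omega_1^{\mathrm{Pin}^-}=\mathbb Z/2$ [KT]. Define
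$$\lambda_j(L)=\eta(c_j)+\mathrm{sp}(c_j)\,\epsilon ,$$
with values in $G$ for $j\le2$ and in $G/2G$ for $j=3$.

Slicing a cobordism, or a homotopy of perturbations, gives a bordism of slices carrying the same structures. So $\lambda_j$ is well defined and respects (R1). Replacing $P$ by $P\otimes\beta$ changes $\mathrm{sp}(c_j)$ by $\beta(c_j)$, so $\lambda_j$ respects (R2). We will never need to evaluate $\mathrm{sp}$.

The hypersurfaces $\Sigma_0$ and $\Sigma_1$ are the zero sets of the sections $x_2/\ell_2$ and $x_2/\ell_2+\frac12$ of $\xi\otimes\mathbb R/\mathbb Z$. Their dual classes in $H^1(\mathcal K;\xi)$ therefore differ by 2-torsion, so $\lambda_1-\lambda_0$ takes values in $G_{(2)}$. Define
$$\Phi=(\mathrm{cyc},\ \lambda_1-\lambda_0,\ I,\ \lambda_0,\ \lambda_2):\mathrm{Cob}\to M .$$

**$\Phi$ vanishes on $N$.** The cycle $F(u_1,u_2)-F(u_1,0)$ bounds a chain on which $x_1$ is constant, so $\mathrm{cyc}$ and $I$ vanish on it. Fibres can be pushed off $\Sigma_0$ and $\Sigma_1$. They meet $\Sigma_2$ in a $y_1$-circle, on which the two decorations agree.

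We now evaluate $\Phi$ on the normal form (3), writing $u=(x,g')$.

**Step 1: the parameters $r,m,n,e,p$.** Use the Wang sequence of $x_1:\mathcal K\to\mathbb R/\ell_1\mathbb Z$. The fibre is a 3-torus with coordinates $y_1,x_2,y_2$, and the twisted monodromy on its homology is $-\sigma_*$. This fixes the $x_2$- and $y_2$-circles and the $(y_1,x_2)$- and $(y_1,y_2)$-tori. It negates the $y_1$-circle and $[S]$. So there is an exact sequence
$$0\to\mathbb Z[v\boxtimes h]\oplus\mathbb Z[F_0]\oplus(\mathbb Z/2)[S]\to H_2(\mathcal K;\xi)\to H_1(S)\to0 ,$$
whose surjection is intersection with $\{x_1=0\}$. The generators behave as follows.

- The classes $O$ and $O_{n=1}-O$ map to a basis of $H_1(S)$.
- The class $O_{m=1}-O$ is $\pm[v\boxtimes h]$, by the cobordism $W_0\boxtimes h$.
- The class $O_{e=1}-O$ is $[S]$. Indeed, the boundary of the chain $\{0\le x_1\le\ell_1,\ y_1=0,\ 0\le y_2\le\frac12\}$ consists of the two sections and two complementary halves of $S$. The sign from $\xi$ makes the halves add up to $\pm S$.

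The parameters $\theta,g,k,u$ do not affect the homology class. By the additivity in Proposition 6, $\mathrm{cyc}(z)$ takes every value, and vanishes exactly when $r,m,n,e,p$ all vanish.

**Step 2: the parameters $\theta,x$.** Suppose $\mathrm{cyc}(z)=0$. Then $z$ bounds the sum of the chains $\{y_2=0,\ 0\le y_1\le\theta\}$ and $\{x_2=0,\ 0\le x_1\le x\}$. Hence $I(z)=(\pm\theta,\pm x/\ell_1)$. This takes every value, and vanishes exactly when $\theta$ and $x$ do.

**Step 3: the parameters $g,k,g'$.** Suppose also $I(z)=0$. Then $z$ is a sum of two differences of branes that differ only in their local systems, so the $\mathrm{sp}$ terms cancel. The slices $c_0$ and $c_1$ of $O$ differ in homology by the circle $\{x_1=0\}$. Therefore
$$\lambda_0(z)=\pm g,\qquad(\lambda_1-\lambda_0)(z)=k,\qquad\lambda_2(z)=\pm g'+(\text{a homomorphism in }g,k).$$
This triple takes every value, and vanishes exactly when $g,k,g'$ do.

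The three steps show that $\Phi$ maps $\mathrm{Cob}^{trop}$ onto $M$ with kernel $N$. Lemma 3 now gives $2N=0$ and part (1).

For part (2), a fibre meets $\Sigma_3$ in its $y_2$-circle. Hence $\lambda_3\big(F(0,(0,g))-F_0\big)=g \bmod 2G$, and $\lambda_3$ maps $N$ onto $G/2G$. If $G\ne2G$, we obtain a homomorphism $\mathrm{Cob}^{trop}\to\mathbb Z/2$ that does not factor through $\Phi$. If $G$ is also finitely generated, then $\mathrm{Hom}(M,\mathbb Z/2)$ is finite and $\mathrm{Hom}(\mathrm{Cob}^{trop},\mathbb Z/2)$ is strictly larger. ∎

## 5. Proof of Theorem B

The group $U_\Lambda$ is divisible, so $N=0$. Identify $A$ with $\Lambda^*$ by $(x,g)\mapsto q^xg$, where $q$ is the Novikov variable. The mirror of $\mathcal K$ is $Y=(\mathbb G_m^{an})^2/\pi_1K$, where $\pi_1K$ is generated by
$$(z_1,z_2)\mapsto(q^{\ell_1}z_1,z_2^{-1}),\qquad(z_1,z_2)\mapsto(z_1,q^{\ell_2}z_2).$$
It is a free quotient of a product of two Tate curves by an involution. By rigid GAGA we treat it as a smooth projective surface. The coordinate $z_1$ defines a morphism $f$ from $Y$ to the elliptic curve $E=\Lambda^*/q^{\ell_1\mathbb Z}=A/\mathbb Z\tau$.

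**The mirror functor.** Abouzaid's theorem [A2], [A3, Corollary 1.2] applies to a smooth Lagrangian torus fibration of a closed manifold over a base with $\pi_2=0$. It says that the family Floer functor is fully faithful. As in [MB], we use it with unitary rank-one local systems. Since $\pi$ has a Lagrangian section, the target is untwisted, and we get a fully faithful exact functor
$$\mathcal M:D^b\mathcal Fuk(\mathcal K)\to D^b\mathrm{Coh}(Y).$$
Normalise it so that $\mathcal M(O)=\mathcal O_Y$. We use its two basic values, which come directly from the construction [A1].

- $F(u_1,u_2)$ goes to the skyscraper sheaf at $(u_1,u_2)$, up to a fixed shift.
- $O_\gamma$ meets each fibre once, so it goes to a line bundle $\mathcal L_\gamma$. Local primitives of the section differ by integral affine functions $b+n_1x_1+n_2x_2$. The transition functions of $\mathcal L_\gamma$ are the corresponding monomials $q^bz_1^{n_1}z_2^{n_2}$, multiplied by those of the local system.

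Other sign conventions change $u_j$ and $\gamma$ by automorphisms and do not affect the argument.

The map $\gamma\mapsto\mathcal L_\gamma$ is a bijection $\mathcal P\to\mathrm{Pic}(Y)$. Indeed, Lagrangian sections modulo exact forms are classified by $H^1(K;\mathrm{Aff})$, where $\mathrm{Aff}$ is the sheaf of integral affine functions. On $(\mathbb G_m^{an})^2$, every line bundle is trivial and every unit is a constant times a monomial [FP, §6.3]. So the map is the composite
$$\mathcal P=H^1\big(\pi_1K;\mathrm{Aff}(\mathbb R^2)\times U_\Lambda\big)\cong H^1\big(\pi_1K;\mathcal O^*((\mathbb G_m^{an})^2)\big)=\mathrm{Pic}(Y).$$

Now consider
$$\mathrm{Cob}^{trop}\xrightarrow{\ \Theta\ }K_0(D^b\mathcal Fuk(\mathcal K))\xrightarrow{\ \mathcal M_*\ }K_0(Y).$$

**The composite is surjective.** The group $K_0(Y)$ is generated by the structure sheaves of $Y$, of curves and of points. For a curve $C$ we have $[\mathcal O_C]=[\mathcal O_Y]-[\mathcal O_Y(-C)]$. So line bundles and points generate, and they lie in the image.

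**The composite is injective.** Suppose the normal form (3) maps to zero. Taking the rank gives $r=0$. Skyscraper sheaves on a surface have trivial determinant, so $\mathcal L_\gamma$ is trivial and $\gamma=0$. Pushing forward by $f$ then gives
$$p[\mathcal O_0]+[\mathcal O_u]-[\mathcal O_0]=0\quad\text{in }K_0(E).$$
Taking the degree gives $p=0$. Distinct points of an elliptic curve are not linearly equivalent, so $u=0$.

**$\mathcal M_*$ is injective.** The image of $\mathcal M$ is a full triangulated subcategory containing all line bundles. Line bundles split-generate $D^b\mathrm{Coh}(Y)$ [O], so every object is a summand of an object of this subcategory. By Thomason's theorem [T, Corollary 2.3], the inclusion of such a subcategory is injective on $K_0$.

The composite is bijective and its second map is injective. Hence $\Theta$ is an isomorphism on $\mathrm{Cob}^{trop}$. ∎
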